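# A SHORT PROOF OF THE RISK BOUND FOR GAUSSIAN MODEL SELECTION WITH AN UNKNOWN VARIANCE

Claude

*Autonomous unpublished manuscript*

Suppose that the mean of a Gaussian vector with independent coordinates of the same unknown variance is estimated by least squares on a linear space chosen by a penalized criterion. The main theorem of Baraud, Giraud and Huet (2009) bounds the Euclidean risk of this procedure for every nonnegative penalty. We derive it in half a page from Pythagoras' theorem, the triangle inequality and one convex combination, with no case analysis. The argument halves the series in the remainder term, and the new factor is optimal. The same bound then follows for rotation-invariant noise. The geometric step also shortens the proof of the companion result for the Kullback loss.

## 1. Introduction

We observe

$$Y=\mu+\sigma\varepsilon, \tag{1.1}$$

where $\varepsilon$ is a standard Gaussian vector of $\mathbb R^n$ and neither $\mu\in\mathbb R^n$ nor $\sigma>0$ is known. We are given a finite or countable family $\{S_m,\ m\in\mathcal M\}$ of linear subspaces of $\mathbb R^n$, called models. Write $D_m=\dim S_m$ and $N_m=n-D_m$, and let $\hat\mu_m$ be the orthogonal projection of $Y$ onto $S_m$. For a penalty $\operatorname{pen}:\mathcal M\to\mathbb R_+$, an index $\hat m$ is chosen by minimizing

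$$\operatorname{Crit}(m)=\|Y-\hat\mu_m\|^2\left(1+\frac{\operatorname{pen}(m)}{N_m}\right). \tag{1.2}$$

The rules FPE, AIC and BIC can all be put in this form.

When $\sigma$ is known, a nonasymptotic theory of penalized least squares is given by Birgé and Massart (2001). For unknown $\sigma$, the risk of $\hat\mu_{\hat m}$ is bounded in Theorem 2 of Baraud, Giraud and Huet (2009), hereafter BGH. The penalties and the Euclidean oracle inequalities of that paper rest on this theorem. The approach was carried over to Gaussian graphs by Giraud (2008) and is surveyed in Giraud, Huet and Verzelen (2012). Baraud, Giraud and Huet (2014) extend it to selection among arbitrary estimators, with different constants and without the free parameter $c$ that appears below. The only proof of the full statement that we know is the original one, and our purpose is to give a simpler one.

The proof in Section 8.1 of BGH has two parts. The first expands the loss, sets aside a random remainder attached to a competing model, bounds a cross term along the direction of the bias, bounds the variance estimator from below, and merges two noise terms with unequal coefficients. The second treats $c=0$ and $c>0$ separately. For $c>0$ it splits each term according to whether a $\chi^2$ variable exceeds its mean, which costs a factor 2.

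We replace the two parts by two observations.

1. Project $Y$ onto a space that contains both $S_m$ and $\mu$. Pythagoras' theorem and the triangle inequality at the projected point bound the loss of each model directly by its own criterion. The lower bound on the variance estimator is contained in the same Pythagorean identity.
2. The remaining noise term, less $c$, is at most a convex combination of a random variable and its conditional expectation. This handles every $c\ge0$ at once and loses no factor.

Several ingredients are borrowed. The variables $U_m$ and $V_m$ below are those of BGH, as is the use of a sum of expected positive parts to control the selected model. Enlarging the model by the true mean is used for known variance in Giraud (2021, Chapter 2), to bound the cross term in the expanded criterion; our inequality (4.2) is equivalent to that bound. The second observation is an instance of the standard fact that shrinking a random variable towards its mean decreases it in the convex order. Our contribution is the short route from these facts to the full theorem, and the improvements it yields.

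Section 2 states the Euclidean bound and Section 3 its Kullback analogue. Both are proved in Section 4. The proof of the main theorem is Section 4.1, which uses no other result of this paper or of BGH. Section 5 deals with rotation-invariant noise.

Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product, $\mu_m$ is the orthogonal projection of $\mu$ onto $S_m$, and $x_+=\max\{x,0\}$. Selected indices are understood to be measurable.

## 2. The risk bound for an arbitrary penalty

The remainder term is expressed through the following function from BGH.

**DEFINITION 1.** For independent $\chi^2$ variables $U$ and $V$ with $D$ and $N$ degrees of freedom, and for $x\ge0$, put

$$\mathsf{Dkhi}[D,N,x]=\frac1D\,\mathbb E\left[\left(U-x\frac VN\right)_+\right].$$

**THEOREM 1.** *Suppose that $N_m\ge2$ for every $m\in\mathcal M$, that $\operatorname{pen}$ is nonnegative, and that $\hat m$ minimizes (1.2) almost surely. For every $K>1$ and $c\ge0$,*

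$$\mathbb E\left[\frac{\|\mu-\hat\mu_{\hat m}\|^2}{\sigma^2}\right]\le\frac K{K-1}\inf_{m\in\mathcal M}\left[\frac{\|\mu-\mu_m\|^2}{\sigma^2}\left(1+\frac{\operatorname{pen}(m)}{N_m}\right)+\operatorname{pen}(m)-D_m\right]+\Sigma, \tag{2.1}$$

*with*

$$\Sigma=\frac{Kc}{K-1}+\frac{K^2}{K-1}\sum_{m\in\mathcal M}(D_m+1)\,\mathsf{Dkhi}\left[D_m+1,\,N_m-1,\,\frac{N_m-1}{KN_m}\bigl(\operatorname{pen}(m)+c\bigr)\right].$$

Theorem 2 of BGH has the same hypotheses and the same conclusion, except that the series is multiplied by $2K^2/(K-1)$. It therefore follows from Theorem 1.

The series cannot be multiplied by any universal constant $\theta<1$. To see this, take a single model of dimension $D$ with $n=D+2$, and let $\mu=0$, $\operatorname{pen}=0$ and $c=0$. The left-hand side of (2.1) equals $D$, so the modified inequality would force

$$\theta\ge\frac{2K-1}{K^2}\cdot\frac D{D+1}.$$

This lower bound tends to 1 as $K\to1$ and $D\to\infty$.

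The proof reduces the problem to a homogeneous function of the noise, and Gaussianity can then be relaxed at no cost.

**COROLLARY 1.** *Theorem 1 remains true, with the same $\Sigma$, if we assume only that the law of $\varepsilon$ is invariant under orthogonal transformations and that $\mathbb E\|\varepsilon\|^2=n$.*

For example, the penalties of BGH keep their Euclidean risk bounds under multivariate Student noise with finite variance. A related robustness property of the unbiased loss estimators behind $C_p$ and AIC is established by Boisbunon et al. (2014).

## 3. The Kullback loss

In this section $\mathcal M$ is finite and the target is the pair $(\mu,\sigma^2)$. Set $\hat\sigma_m^2=\|Y-\hat\mu_m\|^2/N_m$. The Kullback loss of $(\hat\mu_m,\hat\sigma^2_m)$ is

$$\mathcal K_m=\frac n2\,\psi\!\left(\frac{\hat\sigma_m^2}{\sigma^2}\right)+\frac{\|\mu-\hat\mu_m\|^2}{2\hat\sigma_m^2},\qquad\text{where }\ \psi(s)=\log s+\frac1s-1\ge0.$$

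Given $\operatorname{pen}^*:\mathcal M\to\mathbb R_+$, let $\tilde m$ minimize $n\log\hat\sigma_m^2+\operatorname{pen}^*(m)$.

**DEFINITION 2.** For a Fisher variable $F$ with $D\ge1$ and $N\ge3$ degrees of freedom, and for $x\ge0$, put $\mathsf{Fish}[D,N,x]=\mathbb E[(F-x)_+]/\mathbb E[F]$.

**THEOREM 2.** *Suppose that $N_m\ge5$ for every $m\in\mathcal M$. Let $\alpha=\min_mN_m/n$, $K_2\ge K_1>1$ and $\delta=1/K_2$. Then*

$$\mathbb E[\mathcal K_{\tilde m}]\le\frac{K_1}{K_1-1}\left\{\inf_{m\in\mathcal M}\left[\mathbb E[\mathcal K_m]+\frac74\operatorname{pen}^*(m)+\frac{D_m}2\right]+\Sigma_1+\Sigma_2\right\}, \tag{3.1}$$

*with*

$$\Sigma_1=\frac53\,n\,e^{\delta^2/\alpha-n\delta^2/4}\,|\mathcal M|^{4/(\alpha n)},\qquad \Sigma_2=\frac{5K_1}4\sum_{m\in\mathcal M}(D_m+1)\,\mathsf{Fish}[D_m+1,N_m-1,x_m]$$

*and*

$$x_m=\frac{(N_m-1)\bigl(D_m+(1-\delta)\operatorname{pen}^*(m)\bigr)}{K_1N_m(D_m+1)}.$$

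This implies Theorem 3 of BGH, which has $5/2$ in place of $5/3$ and $\frac94\max\{\operatorname{pen}^*(m),D_m\}$ in place of $\frac74\operatorname{pen}^*(m)+\frac12D_m$.

## 4. Proofs of Theorems 1 and 2

Dividing $Y$ and $\mu$ by $\sigma$ changes neither the selected indices nor the inequalities to be proved. We therefore take $\sigma=1$.

### 4.1. Proof of Theorem 1

For each $m$, fix a subspace of dimension $D_m+1$ containing $S_m$ and $\mu$, and let $P_m$ be the orthogonal projector onto it. Consider the squared distances from $P_mY$ to $\mu$, $Y$ and $\hat\mu_m$:

$$U_m=\|P_m\varepsilon\|^2,\qquad V_m=\|\varepsilon-P_m\varepsilon\|^2,\qquad W_m=\|P_mY-\hat\mu_m\|^2.$$

The first two add up to $\|\varepsilon\|^2$. They are independent $\chi^2$ variables with $D_m+1$ and $N_m-1$ degrees of freedom. Pythagoras' theorem and the triangle inequality give

$$\|Y-\hat\mu_m\|^2=W_m+V_m,\qquad\|\mu-\hat\mu_m\|\le\sqrt{W_m}+\sqrt{U_m}. \tag{4.1}$$

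By Cauchy–Schwarz, $(\sqrt w+\sqrt u)^2\le\bigl(1+\frac1{K-1}\bigr)\bigl(w+(K-1)u\bigr)$. Hence

$$\frac{K-1}K\|\mu-\hat\mu_m\|^2\le W_m+(K-1)U_m=\|Y-\hat\mu_m\|^2-\|\varepsilon\|^2+KU_m. \tag{4.2}$$

Since $\|Y-\hat\mu_m\|^2\ge V_m$ by (4.1), it follows that

$$\frac{K-1}K\|\mu-\hat\mu_m\|^2\le\operatorname{Crit}(m)-\|\varepsilon\|^2+T_m,\qquad T_m=KU_m-\operatorname{pen}(m)\frac{V_m}{N_m}. \tag{4.3}$$

Now let $X_m=KU_m-(\operatorname{pen}(m)+c)V_m/N_m$, and choose $\lambda_m\in[0,1]$ with $\lambda_m(\operatorname{pen}(m)+c)=\operatorname{pen}(m)$. As $\mathbb E[V_m\mid U_m]\le N_m$,

$$\begin{aligned}T_m-c&=\lambda_mX_m+(1-\lambda_m)\bigl(KU_m-\operatorname{pen}(m)-c\bigr)\\&\le\lambda_m(X_m)_++(1-\lambda_m)\,\mathbb E\bigl[(X_m)_+\mid U_m\bigr].\end{aligned}$$

The last expression is nonnegative and has mean $\mathbb E[(X_m)_+]$. Bounding its supremum over $m$ by its sum gives

$$\mathbb E\Bigl[\sup_mT_m\Bigr]\le c+\sum_m\mathbb E[(X_m)_+]=\frac{K-1}K\,\Sigma, \tag{4.4}$$

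where the equality is Definition 1.

Finally, apply (4.3) at $\hat m$ and use $\operatorname{Crit}(\hat m)\le\operatorname{Crit}(m)$ for a fixed $m$. Since $\mathbb E\|Y-\hat\mu_m\|^2=\|\mu-\mu_m\|^2+N_m$ and $\mathbb E\|\varepsilon\|^2=N_m+D_m$, we obtain

$$\frac{K-1}K\,\mathbb E\|\mu-\hat\mu_{\hat m}\|^2\le\|\mu-\mu_m\|^2\left(1+\frac{\operatorname{pen}(m)}{N_m}\right)+\operatorname{pen}(m)-D_m+\mathbb E\Bigl[\sup_{m'}T_{m'}\Bigr]. \tag{4.5}$$

Together with (4.4), this proves (2.1). $\square$

### 4.2. Proof of Theorem 2

We start again from (4.2). The uses of symmetry and of Hölder's inequality below are adapted from the proofs of Lemmas 2 and 3 in BGH.

Write $s_m=\hat\sigma_m^2$, $p_m=\operatorname{pen}^*(m)$ and

$$A=\|\varepsilon\|^2-(1-\delta)n,\qquad T'_m=K_1N_m\frac{U_m}{V_m}-D_m-(1-\delta)p_m.$$

Divide (4.2), with $K=K_1$, by $s_m$. Since $N_ms_m\ge V_m$ and $1-1/K_1\le1-\delta$,

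$$\begin{aligned}2\,\frac{K_1-1}{K_1}\,\mathcal K_m&\le(1-\delta)n\psi(s_m)+N_m-\frac{\|\varepsilon\|^2}{s_m}+K_1N_m\frac{U_m}{V_m}\\&=(1-\delta)(n\log s_m+p_m)+\delta n-\frac A{s_m}+T'_m.\end{aligned} \tag{4.6}$$

Fix $m$. By definition, $n\log s_{\tilde m}+p_{\tilde m}\le n\log s_m+p_m$. In particular $1/s_{\tilde m}\ge e^{-p_m/n}/s_m\ge(1-p_m/n)/s_m$. Writing $A=A_+-(-A)_+$ and using $-n\le A\le A_+\le\|\varepsilon\|^2$, we get

$$-\frac A{s_{\tilde m}}\le-\frac A{s_m}+\frac{p_m\|\varepsilon\|^2}{ns_m}+\frac{n\mathbf 1_{A<0}}{s_{\tilde m}}.$$

Thus (4.6), applied at $\tilde m$, yields

$$2\,\frac{K_1-1}{K_1}\,\mathcal K_{\tilde m}\le\left[n\psi(s_m)+n-\frac{\|\varepsilon\|^2}{s_m}\right]+p_m\left[1+\frac{\|\varepsilon\|^2}{ns_m}\right]+\frac{n\mathbf 1_{A<0}}{s_{\tilde m}}+\sum_{m'}(T'_{m'})_+. \tag{4.7}$$

We bound the means of the four terms.

*First term.* Let $b=\mu-\mu_m$ and let $\eta$ be the projection of $\varepsilon$ onto $S_m^\perp$, so that $N_ms_m=\|b\|^2+\|\eta\|^2+2\langle b,\eta\rangle$. Since $\|\eta\|\le\|\varepsilon\|$ and $\|b\|\le\|\mu-\hat\mu_m\|$, the term is at most $2\mathcal K_m+D_m+2\langle b,\eta\rangle/s_m$. Whatever the sign of $\langle b,\eta\rangle$,

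$$\frac{\langle b,\eta\rangle}{s_m}\le\frac{N_m\langle b,\eta\rangle}{\|b\|^2+\|\eta\|^2}.$$

The right-hand side is bounded and odd in $\eta$, hence centered. The first term therefore has mean at most $2\mathbb E[\mathcal K_m]+D_m$.

*Second term.* We have

$$\mathbb E\left[\frac{\|\varepsilon\|^2}{s_m}\right]\le N_m\,\mathbb E\left[1+\frac{U_m}{V_m}\right]=\frac{N_m(n-2)}{N_m-3}\le\frac{5n}2,$$

so this term has mean at most $7p_m/2$.

*Third term.* Put $r=\alpha n/4>1$. If $V$ is $\chi^2$ with $\nu>2r$ degrees of freedom, the recursion for the Gamma function and Jensen's inequality give

$$(\nu-2r)\,\mathbb E[V^{-r}]=\mathbb E[V^{1-r}]\le\mathbb E[V^{-r}]^{1-1/r}.$$

For every $m'$ we have $2r\le N_{m'}/2$ and $s_{m'}\ge V_{m'}/N_{m'}$, whence

$$\mathbb E[s_{m'}^{-r}]^{1/r}\le\frac{N_{m'}}{N_{m'}-1-2r}\le\frac{2N_{m'}}{N_{m'}-2}\le\frac{10}3.$$

Chernoff's bound gives $\mathbb P(A<0)\le\bigl((1-\delta)e^\delta\bigr)^{n/2}\le e^{-n\delta^2/4}$. By Hölder's inequality and $s_{\tilde m}^{-r}\le\sum_{m'}s_{m'}^{-r}$, the third term has mean at most

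$$\frac{10}3\,n\,|\mathcal M|^{1/r}e^{-(1-1/r)n\delta^2/4}=2\Sigma_1.$$

*Fourth term.* For every $m'$, the ratio $(N_{m'}-1)U_{m'}/\bigl((D_{m'}+1)V_{m'}\bigr)$ is a Fisher variable with mean $(N_{m'}-1)/(N_{m'}-3)$. Therefore

$$\mathbb E[(T'_{m'})_+]=\frac{K_1N_{m'}}{N_{m'}-3}\,(D_{m'}+1)\,\mathsf{Fish}[D_{m'}+1,N_{m'}-1,x_{m'}].$$

As $N_{m'}\ge5$, these means add up to at most $2\Sigma_2$.

Inserting the four bounds into (4.7) gives (3.1). $\square$

## 5. Proof of Corollary 1

Take $\sigma=1$ again. Inequality (4.3) holds for every value of $\varepsilon$. The passage to (4.5) uses only that $\varepsilon$ is centered with identity covariance, which is still the case. It remains to check (4.4).

Regard $T=\sup_mT_m$ as a function of $\varepsilon$. It is measurable, it is bounded on the unit sphere, and it satisfies $T(\rho x)=\rho^2T(x)$ for $\rho\ge0$. If $\omega$ denotes the uniform probability on the sphere, orthogonal invariance gives

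$$\mathbb E[T(\varepsilon)]=\mathbb E\|\varepsilon\|^2\int T\,d\omega=n\int T\,d\omega.$$

This is the same number as for standard Gaussian noise, so it is at most $(K-1)\Sigma/K$. $\square$
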